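# Laplacian growth on Sierpinski gaskets: limit shape universality with sharp fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the four single-source Laplacian growth models fill metric balls on the Sierpinski gasket graph of every dimension $d\ge2$, and we determine the order of the errors. For internal diffusion-limited aggregation (IDLA), the inner and outer errors at radius $n$ have almost sure upper envelope of order $\sqrt n\,(\log\log n)^{1/(2\alpha)}$, where $\alpha$ is the Hausdorff dimension. This disproves the $\sqrt{\log n}$ conjecture of Chen and Kudler-Flam and improves both bounds of Heizmann. The error at a given radius depends on its binary digits. On the planar gasket it is $n^{0.269\ldots+o(1)}$ for most $n$. For rotor-router aggregation the worst-case error has exact order $n^\gamma$ with $0<\gamma<\frac12$, which corrects the bounded-error statement of Chen and Kudler-Flam.

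## 1. Introduction and main results

IDLA, rotor-router aggregation, divisible sandpiles and abelian sandpiles all spread mass from a source under the control of the **graph Laplacian**
$$\Delta f(x)=\sum_{y\sim x}\big(f(y)-f(x)\big).$$
On $\mathbb Z^d$ the first three grow Euclidean balls [LBG, LP], and the fourth is believed not to. Chen and Kudler-Flam [CK], building on [CHST, HS], presented the planar Sierpinski gasket as a graph on which all four have the same limit shape. This property, **limit shape universality**, has since been established on the comb lattice [KSU]. Multiple sources on the gasket are treated in [FHKS].

We address two questions raised in [CK].

1. *How close are the clusters to balls?* For IDLA, an error of order $\sqrt{\log n}$ is predicted in [CK, Conjecture 4.1]. We show that the error is polynomial and find its order.
2. *Does universality extend to other nested fractals?* This is [CK, Conjecture 5.1], which names the higher-dimensional Sierpinski simplices among its candidates. We prove it for all of these.

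*Notation.* Throughout, $d\ge2$ and
$$N=d+1,\qquad \alpha=\frac{\log N}{\log2},\qquad \rho=\frac{d+3}{d+1}.$$
Positive constants $c,C$ depend only on $d$, and $a\asymp b$ means $ca\le b\le Ca$. We write $s(r)$ for the number of ones in the binary expansion of $r$. We set $\mathrm{TV}(f)=\sum_{\text{edges }xy}|f(x)-f(y)|$, and $\mathrm{TV}_Q$ is the same sum over the edges of $Q$.

### 1.1. The Sierpinski gasket graphs

Let $G_0$ be the complete graph on $\{o,e_1,\dots,e_d\}\subset\mathbb Z^d$, where $o=0$. Put
$$G_{k+1}=G_k\cup\bigcup_{i=1}^d(2^ke_i+G_k),\qquad SG_d=\bigcup_kG_k.$$
Then $SG_2$ is the one-sided gasket of [CK]. Every vertex has degree $2d$, except $o$, which has degree $d$.

The translates $x+G_k$ that make up $SG_d$ are its **$k$-cells**. Such a cell has **apex** $x$ and **feet** $x+2^ke_i$. These $N$ vertices are its **corners**, and its other vertices are **interior**. A $k$-cell has between $N^k$ and $N^{k+1}$ vertices. A corner of a $k$-cell is called a **level-$k$ vertex**.

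The distance $|x|$ from $o$ to $x$ is the sum of the coordinates of $x$. Let $B_r=\{|x|\le r\}$ and $S_r=\{|x|=r\}$. Let $\partial B_r$ be the set of vertices of $B_r$ with a neighbor outside $B_r$, and put
$$D_r=B_r\setminus\partial B_r,\qquad \mathsf b_r=|B_r|-\tfrac12|\partial B_r|.$$

### 1.2. Growth models and shape theorems

In the two aggregation models, particles start from $o$ one at a time, and each settles at the first vacant vertex it visits. Let $A_m$ be the cluster of the first $m$ particles. The **inner and outer errors** at radius $n$ are
$$\delta^-(n)=n-\max\{r:B_r\subset A_{|B_n|}\},\qquad \delta^+(n)=\max\{|x|:x\in A_{|B_n|}\}-n.$$

#### 1.2.1. IDLA

Here the particles perform independent simple random walks. For $d=2$, the estimate $\delta^\pm(n)=o(n)$ is due to Chen, Huss, Sava-Huss and Teplyaev [CHST]. The best earlier bounds that we know of are the following.

**Proposition 1.1** (Heizmann [He]). *On the double-sided planar gasket, for every $\epsilon>0$, almost surely*
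$$\delta^-(n)=O\big(n^{\frac12}(\log n)^{\frac{1+\epsilon}{2\alpha}}\big),\qquad \delta^+(n)=O\big(n^{\frac12+\frac1{2\alpha}}(\log n)^{(1-\frac1\alpha)\frac{1+\epsilon}{2\alpha}}\big).$$

The outer exponent here is $0.815\ldots$. We lower it to $\frac12$, replace the logarithm by an iterated logarithm, and prove matching lower bounds.

**Theorem 1** (Law of the iterated logarithm for IDLA). *On $SG_d$, almost surely, for both choices of sign,*
$$c\le\limsup_{n\to\infty}\frac{\delta^\pm(n)}{\sqrt n\,(\log\log n)^{1/(2\alpha)}}\le C.$$

The lower bound is attained at radii slightly above a power of $2$. Most radii have smaller errors. Say that a sequence of radii $n\to\infty$ has **digit density $p$** if, with $k=\lfloor\log_2n\rfloor$,
$$\max_{0\le j\le k}\big|s(\lfloor n/2^j\rfloor)-p(k-j)\big|=o(k).$$

**Theorem 2** (Fluctuation exponents for IDLA). *Along any sequence of radii with digit density $p\in(0,1)$, for both signs,*
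$$\frac{\log(1+\delta^\pm(n))}{\log n}\longrightarrow\kappa(p):=\frac{(\frac12\log N-p\log d)_+}{\log N-p\log d}\quad\text{in probability.}$$

Thus every exponent in $[0,\frac12)$ occurs. By Kolmogorov's maximal inequality, there is a set of integers of natural density one that has digit density $\frac12$. For $d=2$, the typical exponent is therefore $\kappa(\frac12)=\log(3/2)/\log(9/2)=0.269\ldots$.

#### 1.2.2. Rotor-router aggregation

A **rotor mechanism** lists the neighbors of each vertex in some order. The particles leaving that vertex follow the list cyclically, beginning with its first entry.

Let $T_k$ be the total variation of the function on $G_k$ that is harmonic in the interior, equals $1$ at $o$, and vanishes at the feet. Lemma 2.1 shows that $\lambda=\lim T_k^{1/k}$ exists and that
$$1<\frac{2N}{d+3}\le\lambda\le\frac N{\sqrt{d+3}}<\sqrt N.\tag{1.1}$$
Put $\gamma=\log\lambda/\log N\in(0,\frac12)$. For $d=2$ this gives $0.165<\gamma<0.268$.

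**Theorem 3** (Shape theorem for rotor-router aggregation). *On $SG_d$, every rotor mechanism satisfies $\delta^\pm(n)\le Cn^\gamma$ for all $n\ge1$. There is a rotor mechanism for which $\limsup_n\delta^\pm(n)/n^\gamma>0$ for both signs.*

**Remark 1.2.** Theorem 1 of [CK] asserts that on $SG_2$ the errors are bounded for every mechanism. Theorem 3 shows that this is false. The argument in [CK, §2.3] counts the chips left on the outer spheres after the bulk has been corrected, but does not control their distribution among the branches of the ball. The limit shape claimed there is correct, and Theorem 3 supplies a proof.

#### 1.2.3. Sandpiles

Start with mass $m\ge1$ at $o$. In the divisible sandpile, a vertex topples by sharing its mass in excess of $1$ equally among its neighbors. In the abelian sandpile, a vertex $x$ with at least $\deg x$ chips topples by sending one chip to each neighbor. For $d=2$, the next theorem is contained in [HS] and [CK].

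**Theorem 4** (Shape theorem for sandpiles). *The following hold on $SG_d$, with $B_{-1}=\emptyset$.*

1. *If $\mathsf b_n\le m<\mathsf b_{n+1}$, the toppled set of the divisible sandpile lies between $B_{n-1}$ and $B_n$.*
2. *There is $r_m$, with $1+r_m\asymp m^{1/\alpha}$, such that the toppled set of the abelian sandpile lies between $B_{r_m-1}$ and $B_{r_m}$. The set of vertices that ever hold a chip is exactly $B_{r_m}$.*

### 1.3. Limit shape universality

Theorems 1, 3 and 4 give the following extension of [CK, Theorem 3].

**Theorem 5** (Limit shape universality). *For every $d\ge2$, all four models started from the corner of $SG_d$ have metric balls as their limit shapes, with the following errors.*

| Model | Radial error |
|---|---|
| Divisible sandpile | at most $1$ |
| Abelian sandpile | none, for the set that receives chips |
| Rotor-router aggregation | order $n^\gamma$ in the worst case |
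| IDLA | upper envelope of order $\sqrt n(\log\log n)^{1/(2\alpha)}$ |

**Remark 1.3.** The proofs also apply to two copies of $SG_d$ glued at $o$, which is the setting of [CHST, He]. The exchange of the copies joins the symmetry group of §2.2, and $|\partial B_r|$ doubles. The second copy is one more side branch in Lemma 2.3, and the function $H$ of §5 is extended to it by zero. Only constants change.

### 1.4. Key ideas behind the proofs

A ball of radius $2^k$ has only $d$ exits. The numbers of particles passing through two of them differ by about $N^{k/2}$ in IDLA, and can differ by about $\lambda^k$ for rotor walks. An excess of $v$ particles behind one exit occupies a region of radius $v^{1/\alpha}$. This explains the exponents $\frac12$ and $\gamma$.

Several of our tools have predecessors. Inner bounds from Green functions go back to [LBG], and were combined with the divisible sandpile on the gasket in [CHST, He]. Summing harmonic functions over the cluster to form martingales, and separately excluding thin tentacles, is the method of [JLS1, JLS2]. See also [AG]. Bounding rotor discrepancies by total variation follows [LP, HP].

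Three further ideas give the sharp orders. A net of polylogarithmic size replaces the union bound over all vertices. The outer bound is obtained by adding particles until the ball has no holes, so that no estimate of the volume of the holes is needed. Finally, an integrality obstruction forces rotors to contribute a discrepancy in every small cell.

Section 2 develops the potential theory, and §3 treats sandpiles. The upper and lower bounds in Theorems 1–3 are proved in §4 and §5. Section 6 lists open questions.

## 2. Potential theory on cells and balls

For a finite set $D$, the Green function $g_D(\cdot,z)$ vanishes off $D$ and satisfies $\Delta g_D(\cdot,z)=-\mathbb 1_z$ on $D$. We write $g_r$ for $g_{D_r}$, and $g_Q$ for the Green function of the interior of a cell $Q$.

### 2.1. Cells

We recall standard facts [Ki], which can also be checked by induction on $k$. Let $h$ be harmonic in the interior of a $k$-cell $Q$, with corner values $h_0,\dots,h_d$. If $k\ge1$, its value at the **midpoint** between corners $i$ and $j$ is
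$$\frac{h_i+h_j+\sum_lh_l}{d+3}.\tag{2.1}$$
As an electrical network, $Q$ is equivalent to the complete graph on its corners with conductances $\rho^{-k}$. Chaining through subcells shows that any two vertices of $Q$ are at resistance at most $C\rho^k$. In particular $g_Q\le C\rho^k$.

Let $\psi_a$ be the harmonic function in $Q$ that equals $1$ at the corner $a$ and $0$ at the other corners. For interior $z$,
$$\Delta g_Q(\cdot,z)=-\mathbb 1_z+\sum_a\psi_a(z)\mathbb 1_a.\tag{2.2}$$

**Lemma 2.1.** *The limit $\lambda$ exists and satisfies (1.1). If $h$ is harmonic in the interior of a $k$-cell $Q$, then $\mathrm{TV}_Q(h)\asymp\lambda^k\operatorname{osc}_Qh$.*

*Proof.* For $v\in\mathbb R^N$, let $\|v\|_k$ be the total variation of the harmonic function with corner values $v$. This seminorm vanishes on constants and is invariant under permutations. Clearly $\|v\|_k\le NT_k\operatorname{osc}v$.

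Subtracting from $v$ its image under the transposition of a largest and a smallest entry gives
$$\operatorname{osc}v\cdot\|\mathbb 1_0-\mathbb 1_1\|_k\le2\|v\|_k.$$
Modulo constants, $\mathbb 1_0=\frac1N\sum_j(\mathbb 1_0-\mathbb 1_j)$, so $T_k\le\|\mathbb 1_0-\mathbb 1_1\|_k$. Hence $\|v\|_k\asymp T_k\operatorname{osc}v$, uniformly in $k$.

Apply this to each $l$-cell of $G_{k+l}$ to get $T_{k+l}\asymp T_kT_l$. Fekete's lemma, used in both directions, gives $T_k\asymp\lambda^k$.

The function defining $T_k$ has energy $d\rho^{-k}$. By Cauchy–Schwarz, $T_k\le C(N/\rho)^{k/2}$, which is the upper bound in (1.1). For the lower bound, consider the sum of $h(x)-h(x+2^le_1)$ over the apexes $x$ of the $l$-cells in $G_k$. By (2.1), replacing $l$ by $l-1$ multiplies it by $1+\frac{d-1}{d+3}=\frac{2N}{d+3}$. ∎

### 2.2. Balls

If $0<t<2^k$, the ball $B_{2^k+t}$ consists of $G_k$ and disjoint copies of $B_t$ attached at its feet. Write
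$$r=2^{k_1}+\dots+2^{k_s},\qquad k_1>\dots>k_s,\qquad s=s(r).$$
It follows that $B_r$ is a $d$-ary tree of cells, which we call **blocks**. Generation $i$ consists of $d^{i-1}$ cells of level $k_i$, whose apexes, for $i>1$, are the feet of the preceding generation. The feet of generation $s$ form $\partial B_r$, so $|\partial B_r|=d^s$.

The feet of any block can be permuted, together with the branches attached to them. These permutations generate a group $\Gamma_r$ of automorphisms of $B_r$ that fixes $o$ and is transitive on $\partial B_r$. In particular, the walk from $o$ hits $\partial B_r$ uniformly.

Every vertex other than $o$ lies in two $0$-cells. Hence $\mathsf b_r-\frac12$ is $N/2$ times the number of $0$-cells in $B_r$. If $2^j$ divides $r$, then
$$\mathsf b_{r+2^j}-\mathsf b_r=\tfrac12d^{s(r)}N^{j+1},\qquad|B_{r+2^j}\setminus B_r|\le d^{s(r)}N^{j+1}.\tag{2.3}$$

The next lemma gives the divisible sandpile odometer, found for $d=2$ in [HS].

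**Lemma 2.2.** *With $g_0=0$, the function*
$$u_r=\sum_{t<r}\Big(\tfrac N2|\partial B_t|\,g_t(o,\cdot)+\tfrac12\mathbb 1_{B_t}\Big)$$
*is nonnegative, has support $B_{r-1}$, and satisfies $\Delta u_r=\mathbb 1_{D_r}+\frac12\mathbb 1_{\partial B_r}-\mathsf b_r\mathbb 1_o$. Consequently,*
$$\sum_xg_r(x,z)=\mathsf b_r\,g_r(o,z)-u_r(z)\qquad(z\in D_r).\tag{2.4}$$

*Proof.* Uniformity of the hitting distribution gives $|\partial B_t|\Delta g_t(o,\cdot)=\mathbb 1_{\partial B_t}-|\partial B_t|\mathbb 1_o$. Also $\Delta\mathbb 1_{B_t}=\sum_Q\mathbb 1_Q-N\mathbb 1_{\partial B_t}$, where $Q$ runs over the $0$-cells with apex in $\partial B_t$. So the $t$-th summand has Laplacian $\frac12\sum_Q\mathbb 1_Q-\frac N2|\partial B_t|\mathbb 1_o$. Sum over $t$. Identity (2.4) follows by solving the Dirichlet problem on $D_r$. ∎

### 2.3. Hitting probabilities

Define
$$W_\mu(r)=\sum_{i=1}^sd^i\mu^{k_i}.$$
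For $z\in B_r$, let $f_z(x)$ be the probability that the walk from $x\in B_r$, stopped on $\partial B_r$, visits $z$. Set $f_z=0$ off $B_r$. If $z\in D_r$, then $f_z=g_r(\cdot,z)/g_r(z,z)$.

Each $z\in D_r$ lies in exactly one block other than as a foot. Call it the **block of $z$**, and let $i(z)$ be its generation. Let $j(z)$ be the least $j$ such that some $j$-cell of this block contains both $z$ and a foot of the block.

**Lemma 2.3.** *Let $r\ge1$.*

1. *For $z\in D_r$, we have $g_r(o,z)\ge c\,d^{-i(z)}\rho^{j(z)}$ and $g_r(z,z)\le Cd^{i(z)}g_r(o,z)$.*
2. *For $z\in B_r$, we have $\|f_z\|_2\le CW_{\sqrt N}(r)f_z(o)$ and $\mathrm{TV}(f_z)\le CW_\lambda(r)f_z(o)$.*

*Proof.* (1) Let $Q$ be the block of $z$, and write $i=i(z)$, $j=j(z)$. A unit current from $o$ to $\partial B_r$ sends $d^{-l}$ through each foot of generation $l$. Hence
$$g_r(o,z)=\phi+d^{-i}\rho^{k_i}\psi(z),\qquad\phi=\sum_{l>i}d^{-l}\rho^{k_l},$$
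where $\psi$ is harmonic in $Q$, equal to $1$ at the apex and to $0$ at the feet.

Let $w$ be a foot as in the definition of $j$, and let $Q^t$ be the $t$-cell of $Q$ at $w$. Computing the current into $w$ shows that the corner values of $\psi$ on $Q^t$ sum to $\rho^{t-k_i}$. By (2.1), $\psi\ge\rho^{t-k_i}/(d+3)$ at the midpoints of $Q^t$.

By minimality of $j$, either $j=0$ and $z\ne w$ is a corner of $Q^0$, or $z$ lies in a $(j-1)$-cell of $Q^j$ that avoids $w$. Each corner involved is a midpoint of $Q^j$, a midpoint of $Q^{j+1}$, or the apex of $Q$. The minimum principle gives $\psi(z)\ge\rho^{j-k_i}/(d+3)$, and so
$$g_r(o,z)\ge c\,d^{-i}(\rho^j+d^i\phi).$$
On the other hand, $g_r(z,z)$ is the resistance from $z$ to $\partial B_r$. Passing through $w$ and its branch bounds it by $C\rho^j+d^i\phi$.

(2) If $z\in\partial B_r$, take $i=s$ and let $Q$ be the block containing $z$. In all cases $f:=f_z$ satisfies $f(o)\ge cd^{-i}$.

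Let $Q_1,\dots,Q_i=Q$ be the blocks leading from $o$ to $z$, with apexes $a_1,\dots,a_i$. Let $F_l$ consist of $Q_l$ and its **side branches**, meaning the branches at its feet other than $a_{l+1}$ (at all its feet if $l=i$). The sets $F_l$ cover $B_r$, and $|F_l|\le CN^{k_l}$.

For $l<i$, a walk from $F_l$ must pass through $a_{l+1}$ to reach $z$. The walk from $o$ hits $a_{l+1}$ before $\partial B_r$ with probability at least $d^{-l}$. Thus $f\le f(a_{l+1})\le d^lf(o)$ on $F_l$. On $F_i$ we have $f\le1\le Cd^if(o)$. This proves the $\ell^2$ bound.

For the variation bound, it suffices to show that $\mathrm{TV}_{F_l}(f)\le C\lambda^{k_l}\max_{F_l}f$, because edges leaving $B_r$ contribute at most $d$.

- On $Q_l$ with $l<i$, apply Lemma 2.1.
- The block $Q_i$ is a union of cells, at most $N$ of each level, none having $z$ in its interior. Apply Lemma 2.1 to each, and sum using $\lambda>1$.
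- On a side branch attached at $w$, the function $f$ is $f(w)$ times the probability of hitting $w$ before $\partial B_r$. The branch has $d^{t-l-1}$ blocks of generation $t>l$. By the series and parallel laws, $f$ drops by at most $f(w)d^{l+1-t}$ across each of them. The branch therefore contributes at most $Cf(w)\sum_{t>l}\lambda^{k_t}\le Cf(w)\lambda^{k_l}$. ∎

## 3. Sandpiles: Proof of Theorem 4

(1) We use the least action principle [LP; HS, Lemma 3.10] in the following form. Suppose that $u\ge0$ has finite support, and that $m\mathbb 1_o+\Delta u\le1$ with equality on that support. Then $u(x)$ is the mass emitted from $x$ along each edge. By Lemma 2.2, $u_n$ is this odometer when $m=\mathsf b_n$. The claim follows because the odometer increases with $m$.

(2) Let $r$ be least such that no vertex of $\partial B_r$ topples. The toppled set is then contained in $D_r$. We show that every vertex of $S_t$ topples when $t<r$, using the abelian property.

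First stabilize in $D_t$ only. The result is $\Gamma_t$-invariant. Some vertex of $\partial B_t$ topples eventually, so one of them must now be unstable. By symmetry, all of them are.

For $t\ge1$, start again and stabilize in $B_{t-1}$ only. By symmetry, all vertices of $\partial B_{t-1}$ topple the same number $a$ of times. Each vertex of $\partial B_t$ now holds $a$ chips, and each vertex of $S_t\setminus\partial B_t$ holds $2a$. Some vertex of $S_t$ must be unstable, so all vertices of $S_t\setminus\partial B_t$ are.

Thus $B_{r-1}$ topples, and the set that receives chips is $B_r$. Stability gives $m\le2d|B_r|$. For the converse we use the edge count of [LR]. For each edge of $B_{r-1}$, the last chip sent along it arrives at a vertex that never topples again. So $m$ is at least the number of these edges. Since $|B_r|\asymp(1+r)^\alpha$, the estimate for $r_m=r$ follows. ∎

## 4. Aggregation: Proof of the upper bounds in Theorems 1–3

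We treat the two aggregation models together. In the **$R$-stopped process**, every particle that reaches $\partial B_R$ stays there. The case $R=\infty$ is the original process. With the same walks or rotors, the two processes agree up to and including the first particle that reaches $\partial B_R$.

After $m$ particles, $\sum_A\varphi$ denotes the sum of $\varphi$ over their final positions, with multiplicity. Let $U(x)$ be the total number of jumps from $x$, divided by $\deg x$. If $U(x)>0$, then $x$ is occupied.

### 4.1. Test function inequalities

**Lemma 4.1.** *Fix $m$, $R$ and a finitely supported function $\varphi$. For rotor-router aggregation,*
$$\Big|\sum_A\varphi-m\varphi(o)-\sum_xU(x)\Delta\varphi(x)\Big|\le2\,\mathrm{TV}(\varphi).\tag{4.1}$$
*For IDLA, if $\epsilon>0$ and $\epsilon\varphi\le\frac12$, then with probability at least $1-e^{-L}$,*
$$m\varphi(o)+\sum_x\frac{U(x)\Delta\varphi(x)}{1-\epsilon\varphi(x)}\le\sum_A(\varphi+\epsilon\varphi^2)+\frac L\epsilon.\tag{4.2}$$

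*Proof.* For rotors, the number of jumps from $x$ to a given neighbor differs from $U(x)$ by less than $1$. Summing the increments of $\varphi$ over all jumps gives (4.1).

For IDLA, put $f=1-\epsilon\varphi$. To each jump $x\to y$ attach the factor
$$\frac{f(y)}{f(x)}\exp\Big(-\frac{\Delta f(x)}{f(x)\deg x}\Big).$$
Its conditional mean has the form $(1+t)e^{-t}\le1$. By Fatou's lemma, the product of all the factors has mean at most $1$. Markov's inequality then gives, with probability at least $1-e^{-L}$,
$$\sum_A\log f-m\log f(o)-\sum_xU(x)\frac{\Delta f(x)}{f(x)}\le L.$$
Now use $-t-t^2\le\log(1-t)\le-t$ for $t\le\frac12$. ∎

We measure errors in the number of particles by
$$\mathcal E(r)=\begin{cases}W_\lambda(r)&\text{for rotors},\\ W_{\sqrt N}(r)\sqrt L+d^{s(r)}L&\text{for IDLA},\end{cases}$$
where $L\ge1$ is a parameter. Conclusions stated below with an exceptional probability hold surely for rotors.

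### 4.2. Filling a ball

**Proposition 4.2.** *There are $C_1,C_2\ge1$ with the following property. Let $r$ be large, $R\ge r$, and $m\ge\mathsf b_r+C_1\mathcal E(r)$. For IDLA, assume $L\ge C_2(s(r)+\log\log r)$. Then the $R$-stopped cluster contains $D_r$, except with probability $e^{-L/2}+r^{-3}$.*

*Proof.* Put $t=m-\mathsf b_r$ and $\mathcal E=\mathcal E(r)$. The function $g_r(\cdot,z)$ has nonnegative Laplacian away from $z$. For rotors, (4.1), (2.4) and Lemma 2.3 therefore give
$$U(z)\ge(t-C\mathcal E)\,g_r(o,z)>0\qquad(z\in D_r).$$
For IDLA we proceed in three steps.

*Step 1: One vertex.* Let $a\in D_r$ and $i=i(a)$. Take $\varphi=g_r(\cdot,a)$ and $\epsilon=c_1L/(\mathcal Eg_r(o,a))$, with $c_1$ a small constant. Lemma 2.3 gives
$$\epsilon\varphi\le\theta_i:=\min\big(\tfrac12,\sqrt L\,N^{-k_i/2}\big),\qquad\epsilon\|\varphi\|_2^2+L/\epsilon\le C\mathcal Eg_r(o,a).$$
If $C_1$ is large, (4.2) and (2.4) show that, except with probability $e^{-L}$,
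$$U(a)\ge(1-\theta_i)\Big(u_r(a)+\tfrac t2g_r(o,a)\Big)>0.\tag{4.3}$$

*Step 2: A net.* Let $q$ be least with $\rho^q\ge\log r$. For each block, each of its feet, and each $j$, subdivide the $j$-cell of the block at that foot into cells of level $(j-q)_+$. The net consists of all corners of these smaller cells that lie in $D_r$.

The net has at most $d^{s(r)}(\log r)^C$ points. If $C_2$ is large, (4.3) holds on all of it except with probability $e^{-L/2}$.

*Step 3: The remaining vertices.* Let $z\in D_r$ be outside the net, with $i=i(z)$ and $j=j(z)$. Then $l=j-q\ge1$, and $z$ is interior to an $l$-cell $Q$ of one of the subdivisions. By minimality of $j$, this cell contains no foot of the block of $z$. So its corners belong to the net and have the same block as $z$.

Apply (4.2) with $\varphi=g_Q(\cdot,z)$, with $\epsilon=c\rho^{-l}N^{-l/2}$, and with $C\log r$ in place of $L$. Except with probability $r^{-3}$, the resulting inequality holds for all such $z$. If $z$ is vacant, then by (2.2) it implies
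$$\sum_a\psi_a(z)U(a)\le\sum_x\varphi(x)+C\rho^lN^{l/2}\log r.\tag{4.4}$$
In the interior of $Q$, we have $\Delta u_r=1$ and $\Delta g_r(o,\cdot)=0$. Thus
$$\sum_a\psi_a(z)u_r(a)=u_r(z)+\sum_x\varphi(x),\qquad\sum_a\psi_a(z)g_r(o,a)=g_r(o,z).$$
Insert (4.3) into (4.4), and use $u_r\ge0$ and $\sum\varphi\le C(N\rho)^l$. This gives
$$\tfrac t4g_r(o,z)\le\theta_i\sum_x\varphi(x)+C\rho^lN^{l/2}\log r\le C\rho^lN^{l/2}\sqrt L\log r.$$
But $t\ge C_1\sqrt L\,d^iN^{l/2}$, and Lemma 2.3 gives $g_r(o,z)\ge cd^{-i}\rho^l\log r$. For large $C_1$ this is a contradiction, so $z$ is occupied. ∎

### 4.3. Excluding thin tentacles

Call a cell **full** if all its vertices are occupied.

**Lemma 4.3.** *There is $C_3$ such that, for large $m$ and except with probability $m^{-3}$, the following holds for the original process. Let $m'\le m$ and $r,j\ge0$, with $2^j\ge(\log m)^2$ in the case of IDLA. If $A_{m'}$ has no full $j$-cell in $\{|x|\ge r\}$, then $A_{m'}\subset B_{r+C_32^j}$.*

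*Proof.* Since $A_m\subset B_m$, we may assume $2^j\le m$. The threshold $i_0$ below will be a large constant for rotors. For IDLA it will be the least integer with $N^{i_0}\ge C'\log m$, for a large constant $C'$. We may assume $j\ge i_0$, since increasing $j$ preserves the hypothesis and $2^{i_0}\le C2^j$.

We use two families of inequalities. First, if $i\ge i_0$ and $z$ is a vacant interior vertex of an $(i+1)$-cell $Q$, then
$$\sum_a\psi_a(z)U(a)\le C(N\rho)^i.\tag{4.5}$$
This is Lemma 4.1 for $\varphi=g_Q(\cdot,z)$, with $\epsilon=c\rho^{-i}$ and $L=C\log m$ in the case of IDLA. For rotors, the trivial bound $\mathrm{TV}(\varphi)\le C(N\rho)^i$ suffices.

Second, let $a\ne o$ be a level-$l$ vertex. Let $\Psi_a$ equal $\psi_a$ on the two $l$-cells at $a$, and vanish elsewhere. Then $\Delta\Psi_a=\rho^{-l}\sum_w(\mathbb 1_w-\mathbb 1_a)$, where $w$ runs over the other corners of those cells. Lemma 4.1 for $\varphi=-\Psi_a$, with $\epsilon=\frac12$ for IDLA, gives
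$$\sum_A\Psi_a\le C\rho^{-l}\max_wU(w)+\eta_l,\tag{4.6}$$
where $\eta_l=C\lambda^l$ for rotors and $\eta_l=C\log m$ for IDLA.

We need these inequalities only at times $m'\le m$, and only for cells of diameter $O(m)$ that meet $B_m$. Their number is polynomial in $m$, so they all hold outside the allowed exceptional event.

Let $\mathsf P(i,t)$ be the statement that no $i$-cell in $\{|x|\ge t\}$ is full. Assume it for some $i\ge i_0$. A level-$(i+1)$ vertex $a$ with $|a|\ge t+2^i$ is a corner of an $(i+1)$-cell whose $i$-cell at $a$ contains a vacant vertex $z$. Either $z=a$, or $z$ is interior to the larger cell and $\psi_a(z)\ge2/(d+3)$ by (2.1). In both cases, using (4.5) in the second,
$$U(a)\le C(N\rho)^i.\tag{4.7}$$

Now put $l=i+K$. Every $(i-1)$-cell in $\{|x|\ge t+2^{l+2}\}$ lies in an $l$-cell in $\{|x|\ge t+3\cdot2^l\}$. Sum (4.6) over the corners of this $l$-cell and use (4.7). The number of particles in it is at most
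$$C\rho^{-K}N^i+N\eta_{i+K}.$$
Choose first the constant $K\ge1$, and then $i_0$, so that this is less than $N^{i-1}$ for all $i\ge i_0$. This is possible because $\lambda<N$. We have shown that
$$\mathsf P(i,t)\ \Longrightarrow\ \mathsf P(i-1,\,t+2^{i+K+2}).$$

Iterate from $\mathsf P(j,r)$ down to level $i_0$. By (4.7), we get $U(a)\le U_0:=C(N\rho)^{i_0}$ at every level-$(i_0+1)$ vertex with $|a|\ge r+C2^j$. Since $\rho<N$, we have $U_0\le C2^j$.

Let $l>i_0$ be least with $2^l>2dU_0$, and let $t$ be the first multiple of $2^l$ beyond $r+C2^j$. Suppose that a particle reaches $S_{t+2^l}$, and consider the first time this happens. It happens in an $l$-cell with apex $a\in\partial B_t$. That cell then contains at least $2^l$ particles other than at $a$, since the path of the last particle is occupied. All of them entered through $a$, because these cells meet each other only on $S_{t+2^l}$. So $2^l\le2dU(a)$, a contradiction. ∎

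### 4.4. Confining the boundary to an annulus

**Proposition 4.4.** *There is $c_0>0$ with the following property. Let $r$ be a large multiple of $2^{J+1}$, put $r'=r+2^J$, and suppose that*
$$\mathcal E(r')\le c_0\,d^{s(r)}N^J.\tag{4.8}$$
*For IDLA, assume also that $L\ge C_2(s(r)+\log\log r)$ and $2^J\ge(\log r)^3$. Then, except with probability $C(e^{-L/2}+r^{-3})$,*
$$B_{r-1}\subset A_m\ \text{ for all }m\ge\mathsf b_{r'},\qquad A_m\subset B_{r'}\ \text{ for all }m\le|B_r|.$$

*Proof.* Put $s=s(r)$ and $\mathcal E=\mathcal E(r')\ge\mathcal E(r)$. The first inclusion follows from (2.3) and Proposition 4.2.

For the second, run the $r'$-stopped process with $m=\lceil\mathsf b_r+C_1\mathcal E\rceil\ge|B_r|$ particles. By Proposition 4.2, we may assume that it fills $D_r$.

For $w\in\partial B_{r'}$, let $f_w$ be the hitting probability of §2.3 in $B_{r'}$. It is harmonic on $D_{r'}$, and $f_w(o)=d^{-s-1}$. The set $D_r$ is $\Gamma_{r'}$-invariant and $\sum_wf_w=1$ on it, so
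$$\sum_{x\in D_r}f_w(x)=|D_r|\,f_w(o).$$
Apply Lemma 4.1 to $-f_w$, taking $\epsilon=L/(2\mathcal Ef_w(o))\le\frac12$ for IDLA. Subtract the contribution of $D_r$ and use Lemma 2.3(2). In both models,
$$\tfrac12\sum_{A\setminus D_r}f_w\le\big(m-|D_r|+C\mathcal E\big)f_w(o)\le Cd^{-s}\mathcal E.$$
This holds for all $w$ except with probability $d^{s+1}e^{-L}\le Ce^{-L/2}$.

Let $Q$ be a block of the last generation of $B_{r'}$. The walk from its apex next visits a level-$J$ vertex at a foot of $Q$ with probability $\frac12$. By the minimum principle, the sum of $f_w$ over the feet $w$ of $Q$ is at least $\frac12$ on $Q$. So $Q$ holds at most $Cc_0N^J$ particles.

Fix $K$ with $2^K>C_3$, and take $c_0$ so small that this count is below $N^{J-K}$. For small $c_0$, (4.8) also forces $J\ge K$. The stopped cluster then has no full $(J-K)$-cell in $\{|x|\ge r\}$.

Suppose that the original cluster first meets $\partial B_{r'}$ at a time $m'\le m$. At that time it equals the stopped cluster. Lemma 4.3 gives $A_{m'}\subset B_{r+C_32^{J-K}}$, which does not meet $\partial B_{r'}$. This contradiction proves the second inclusion. ∎

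### 4.5. Conclusion of the upper bounds

Let $2^k\le n<2^{k+1}$ with $k$ large, and let $J\le k-3$. Let $r_-$ be the largest multiple of $2^{J+1}$ with $r_-+2^J\le n$, and let $r_+$ be the smallest with $r_+\ge n$. Both lie in $[2^{k-1},2^{k+1}]$. If the conclusion of Proposition 4.4 holds for both, then
$$\delta^\pm(n)\le3\cdot2^J.\tag{4.9}$$

*Theorem 3.* For $r\in\{r_-,r_+\}$, we have $W_\lambda(r')\le Cd^{s(r)}\lambda^k$. So (4.8) holds for the least $J$ with $N^J\ge C\lambda^k$, and this gives $2^J\asymp n^\gamma$. Small $n$ are absorbed into the constant.

*Theorem 1.* For each multiple $r$ of $2^{J+1}$ in $[2^{k-1},2^{k+1}]$, put $s=s(r)$ and $L=C_4s\log k$. The binary exponents of $r'$ satisfy $k_i\le k+2-i$. Since $d>\sqrt N$,
$$W_{\sqrt N}(r')\le Cd^sN^{(k-s)/2},\qquad\text{and hence}\qquad\mathcal E(r')\le Cd^s\sqrt{N^k\log k}.$$
So (4.8) holds for all these $r$ when $J$ is least with $N^J\ge C\sqrt{N^k\log k}$. For this choice,
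$$2^J\asymp2^{k/2}(\log k)^{1/(2\alpha)}.$$
At most $(k+2)^s$ of the radii have $s(r)=s$. The total exceptional probability is therefore at most
$$C\sum_{s\ge1}(k+2)^sk^{-C_4s/2}+C2^{-2k}.$$
This is summable in $k$ when $C_4$ is large. Borel–Cantelli and (4.9) give the upper bound.

*Theorem 2.* Fix $\beta\in(0,1)$ and put $J=\lfloor\beta k\rfloor$. Since $0<p<1$, every run of equal binary digits in $n$ has length $o(k)$. So each multiple $r$ of $2^J$ within $2^{J+2}$ of $n$ has the same digits as $n$ above position $J+o(k)$. For such $r$,
$$d^{s(r)}=2^{o(k)}d^{p(k-J)},\qquad W_{\sqrt N}(r)\le2^{o(k)}\max\big(N^{k/2},\,d^{p(k-J)}N^{J/2}\big).\tag{4.10}$$
If $\beta>\kappa(p)$, then $d^{p(1-\beta)}N^\beta>N^{1/2}$. Thus (4.8) holds with $L=Ck$ for $r_\pm$. By (4.9), $\delta^\pm(n)\le3n^\beta$ with probability tending to one. ∎

## 5. Aggregation: Proof of the lower bounds in Theorems 1–3

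### 5.1. An antisymmetric harmonic function

Let $H$ be harmonic in the interior of $G_k$, with value $(d+3)^k$ at $2^ke_1$, value $-(d+3)^k$ at $2^ke_2$, and value $0$ at the other corners. By (2.1), these definitions are consistent as $k$ varies. They define a function that is harmonic on all of $SG_d$, including at $o$, with $H(o)=0$.

Exchanging the first two coordinates changes the sign of $H$. Hence $H$ sums to zero over every ball $B_n$.

**Lemma 5.1.** *Let $2^k\le n<2^{k+1}$, and suppose that $A=A_{|B_n|}\subset B_{2^{k+2}}$. Then*
$$|A\setminus B_n|=|B_n\setminus A|\ge\tfrac12(d+3)^{-k-2}\Big|\sum_AH\Big|.\tag{5.1}$$
*If $n=2^k+2^j$ with $j<k$, and the right side exceeds $dN^{j+2}$, then $\delta^\pm(n)>2^j$ for both signs.*

*Proof.* The first claim follows from $\sum_{B_n}H=0$ and the bound $|H|\le(d+3)^{k+2}$ on $B_{2^{k+2}}$. If either error is at most $2^j$, then $B_n\setminus A$ or $A\setminus B_n$ lies in $B_{2^k+2^{j+1}}\setminus B_{2^k}$. By (2.3), this set has at most $dN^{j+2}$ vertices. ∎

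### 5.2. IDLA

Let $\mathcal F_i$ be generated by the first $i$ walks. Given $k$, let $Y_i$ be the position of the $i$-th walk when it is first outside $A_{i-1}\cap D_{2^{k+2}}$. Put
$$\xi_i=(d+3)^{-k-2}H(Y_i).$$
By optional stopping, the $\xi_i$ are martingale differences, and $|\xi_i|\le1$. The upper bound of Theorem 1 shows that, almost surely for large $k$, the vertex $Y_i$ is where particle $i$ settles for every $i\le|B_{2^{k+1}}|$.

*Proof of the lower bound in Theorem 1.* Let $j$ be largest with $N^j\le c_2\sqrt{N^k\log k}$, where $c_2$ is a small constant. Put
$$n_k=2^k+2^j,\qquad m_k=|B_{3\cdot2^{k-2}}|,\qquad h_k=|B_{n_k}|-m_k\asymp N^k.$$
For large $k$, the time intervals $(m_k,m_k+h_k]$ are disjoint.

Condition on $\mathcal F_{m_k}$, and suppose that $B_{2^{k-1}}\subset A_{m_k}$. Almost surely this holds for all large $k$. Each later particle hits $\partial B_{2^{k-1}}$, uniformly, before it settles. Since $H^2$ is subharmonic,
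$$\mathbb E[\xi_i^2\mid\mathcal F_{i-1}]\ge\tfrac2d(d+3)^{-6}\qquad(i>m_k).$$
Let $Z=\pm\sum_{m_k<i\le m_k+h_k}\xi_i$, with the sign of $\sum_{A_{m_k}}H$ (plus if this sum is zero). Put $\theta=\sqrt{\log k/(2h_k)}$.

The inequality $e^t\ge1+t+t^2/3$ for $|t|\le1$, and Hoeffding's lemma, give respectively
$$\mathbb E[e^{\theta Z}\mid\mathcal F_{m_k}]\ge k^c,\qquad\mathbb E[e^{2\theta Z}\mid\mathcal F_{m_k}]\le e^{2\theta^2h_k}=k.$$
By the Paley–Zygmund inequality, for large $k$,
$$\mathbb P\big(Z\ge c\sqrt{N^k\log k}\ \big|\ \mathcal F_{m_k}\big)\ge\frac1{4k},$$
where $c$ does not depend on $c_2$. This event is $\mathcal F_{m_{k+1}}$-measurable. By Lévy's conditional Borel–Cantelli lemma, it occurs infinitely often almost surely.

When it occurs and $k$ is large, our choice of sign gives
$$\Big|\sum_{A_{|B_{n_k}|}}H\Big|\ge c\,(d+3)^{k+2}\sqrt{N^k\log k}.$$
For small $c_2$, Lemma 5.1 yields $\delta^\pm(n_k)>2^j\asymp\sqrt{n_k}(\log\log n_k)^{1/(2\alpha)}$. ∎

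**Proposition 5.2.** *Let $v_n=\sum_{B_n}H^2$. Then $v_n\asymp N^k(d+3)^{2k}$ for $2^k\le n<2^{k+1}$, and $v_n^{-1/2}\sum_{A_{|B_n|}}H$ converges in law to a standard Gaussian.*

*Proof.* The upper bound on $v_n$ is clear. For the lower bound, (2.1) gives $H\ge(d+3)^{k-1}$ on the $(k-2)$-cell of $G_k$ at $2^ke_1$.

By Theorem 1 and (2.3), almost surely $|A_{|B_n|}\triangle B_n|=o(N^k)$. Therefore the martingale differences
$$X_{n,i}=v_n^{-1/2}H(Y_i),\qquad i\le|B_n|,$$
satisfy $\sum_iX_{n,i}^2\to1$ in probability. They are bounded by the deterministic quantity $CN^{-k/2}\to0$. These two conditions imply that $\sum_iX_{n,i}$ is asymptotically standard Gaussian [Mc, Theorem 2.3]. With probability tending to one, this is the sum in the statement. ∎

*Proof of the lower bound in Theorem 2.* There is nothing to prove if $\kappa(p)=0$. Otherwise take $0<\beta<\kappa(p)$ and $J=\lfloor\beta k\rfloor$. By (2.3) and (4.10),
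$$|B_{n+2^J}\setminus B_{n-2^J}|\le2^{o(k)}d^{p(k-J)}N^J=o(N^{k/2}).$$
By Proposition 5.2 and (5.1), with probability tending to one, both $A_{|B_n|}\setminus B_n$ and $B_n\setminus A_{|B_n|}$ have more vertices than this annulus. On that event, $\delta^\pm(n)>2^J$ for both signs. ∎

### 5.3. Rotor-router aggregation

Call a vertex $x$ **balanced** if $U(x)$ is an integer. A balanced vertex has sent exactly $U(x)$ particles to each neighbor.

**Lemma 5.3.** *For any rotor mechanism, every full $1$-cell contains an unbalanced vertex.*

*Proof.* Suppose that all vertices of the cell are balanced. Each midpoint retains one particle and has all its neighbors in the cell. So $\Delta U=1$ at the midpoints. If $U_0,\dots,U_d$ are the corner values, the solution at the midpoint between corners $i$ and $j$ is
$$U_{ij}=\frac{U_i+U_j+\sum_lU_l}{d+3}-\frac12.$$
For distinct $i,j,l$, the difference $U_{il}-U_{jl}=(U_i-U_j)/(d+3)$ is an integer. Since $d\ge2$, all the $U_i$ are therefore congruent modulo $d+3$. The numerator above is a sum of $d+3$ such numbers, so it is divisible by $d+3$. Thus $U_{ij}$ is not an integer, a contradiction. ∎

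*Proof of the lower bound in Theorem 3.* At each vertex, list the neighbors in decreasing order of $H$, breaking ties arbitrarily. Let $\sigma_x$ be the sum of the increments $H(y)-H(x)$ over all jumps from $x$. Then
$$\sum_{A_m}H=\sum_x\sigma_x.$$

Complete turns of a rotor contribute zero, because $H$ is harmonic. So $\sigma_x=0$ if $x$ is balanced. Otherwise, $\sigma_x$ is a proper initial sum of a decreasing sequence with total zero. The initial sums are concave in the number of terms, so
$$\sigma_x\ge\min\Big(\max_{y\sim x}\big(H(y)-H(x)\big),\ \max_{y\sim x}\big(H(x)-H(y)\big)\Big)\ge\frac1{2d}\max_{y\sim x}|H(y)-H(x)|.$$

Modulo constants, (2.1) maps the corner values of a cell invertibly to those of any subcell. Indeed, its eigenvalues are $\frac{d+1}{d+3}$ and $\frac1{d+3}$. Hence $\sigma_x\ge c\operatorname{osc}_QH$ whenever $x$ is an unbalanced vertex of a $1$-cell $Q$.

Let $2^k\le n<2^{k+1}$ with $k$ large. The upper bound in Theorem 3 gives $G_{k-1}\subset A_{|B_n|}\subset B_{2^{k+2}}$. Each vertex lies in at most two $1$-cells. Lemmas 5.3 and 2.1 now give
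$$\sum_{A_{|B_n|}}H\ \ge\ c\sum_{1\text{-cells }Q\subset G_{k-1}}\operatorname{osc}_QH\ \ge\ c\,\mathrm{TV}_{G_{k-1}}(H)\ \ge\ c\,\lambda^k(d+3)^k.$$
Take $n=2^k+2^j$, with $j$ largest such that $N^j\le c_3\lambda^k$. For small $c_3$, Lemma 5.1 gives $\delta^\pm(n)>2^j\asymp n^\gamma$ for all large $k$. ∎

## 6. Open questions

*The constants in Theorem 1.* Our proof determines the order of the upper envelope, but not its constant.

**Open Question 1.** Identify the two upper limits in Theorem 1. Find the subsequential limit laws of $2^{-k/2}\delta^+(2^k)$.

*Typical rotors.* The mechanism of §5.3 is adapted to $H$. The simulations in [CK], which use random initial rotors, show much smaller errors.

**Open Question 2.** What is the order of $\delta^\pm(n)$ for independent uniform initial rotors? Does the worst-case growth rate $\lambda$ have a closed form?

*The sandpile radius.* For $d=2$, [CK] gives log-periodic asymptotics for $r_m/m^{1/\alpha}$. For $d\ge3$, Theorem 4 gives only the order of $r_m$.

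**Open Question 3.** Do such asymptotics hold in every dimension?
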